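\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Approximate traveling waves by contraction]{Approximate traveling waves for NLS with a potential: \\ a contraction argument at every speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Baker, Li, and Murphy recently proved that the $3d$ focusing cubic NLS with a rapidly decaying repulsive potential has solutions converging to traveling waves of the unperturbed equation. We give a short proof by a single contraction mapping argument. It uses no modulation, coercivity, shooting, or limit of approximate solutions. It also covers every frequency and every nonzero velocity, needs no sign conditions on the potential, and gives a faster rate of convergence.
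\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns solitary waves escaping from a potential. The model is the focusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t u = -\Delta u + Vu - |u|^2u,\qquad (t,x)\in\R\times\R^3,
\end{equation}
with $V\in C^1(\R^3;\R)$.

Let $Q$ be the \emph{ground state}, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. For $\alpha>0$, put $Q_\alpha(x)=\alpha Q(\alpha x)$. When $V=0$, each $\xi\in\R^3$ gives an exact solution
\[
W_0(t,x)=e^{i[\alpha^2t+x\cdot\xi-|\xi|^2t]}Q_\alpha(x-2t\xi)
\]
of \eqref{NLS}. Both $Q$ and $\nabla Q$ decay exponentially (see \cite[Section~8.1]{Cazenave}), and we ask the same of the potential. Thus our only hypothesis is that for some $\kappa>0$,
\begin{equation}\label{decay}
|V(x)|+|\nabla V(x)|+|Q_\alpha(x)|+|\nabla Q_\alpha(x)|\lesssim e^{-\kappa|x|}.
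\end{equation}

\begin{theorem}\label{T} Let $\alpha>0$ and $\xi\in\R^3\backslash\{0\}$, and suppose $V\in C^1(\R^3;\R)$ and $\kappa>0$ satisfy \eqref{decay}. For any $0<\nu<2\kappa|\xi|$, there exist $T_0>0$ and a solution $u\in C([T_0,\infty);H^1(\R^3))$ to \eqref{NLS} such that
\begin{equation}\label{rate}
\|u(t)-W_0(t)\|_{H^1}\lesssim e^{-\nu t}\qtq{for all}t\geq T_0.
\end{equation}
\end{theorem}

\smallskip

\emph{Context and motivation.}

\smallskip

Theorem~\ref{T} contains the main theorem of Baker, Li, and Murphy \cite[Theorem~1.1]{BLM}. They assume that $V\geq0$, that $x\cdot\nabla V\leq 0$, and that $V$ and $\nabla V$ decay faster than every exponential. They obtain \eqref{rate} with $\nu=\frac12\delta\alpha|\xi|$, provided
\begin{equation}\label{BLM-range}
\alpha>1,\qquad 0<\delta<\delta_0,\qquad C\|\nabla V\|_{L^4}<\delta\alpha|\xi|<\alpha^2\lambda_1.
\end{equation}
Here $\lambda_1$ is the unstable eigenvalue of the linearization at $Q$, and $\delta_0$ is an exponential decay rate for $Q$, the eigenfunctions for $\pm\lambda_1$, and their gradients. Under these assumptions \eqref{decay} holds with $\kappa=\delta_0\alpha$, and $\frac12\delta\alpha|\xi|<2\kappa|\xi|$. Hence their theorem, including the rate, is a special case of Theorem~\ref{T}.

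The interest of these solutions lies in their position relative to the scattering threshold. Write
\[
M(u)=\int|u|^2\,dx,\quad E_0(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx,\quad E(u)=E_0(u)+\tfrac12\int V|u|^2\,dx.
\]
For nonzero repulsive potentials as in \cite{BLM}, solutions with $M(u)E(u)\leq M(Q)E_0(Q)$ either scatter or become unbounded in $H^1$; see \cite{Hong,MMZ} and the summary in \cite{BLM}. It is shown in \cite[Corollary~1.1]{BLM} that this alternative fails at every higher level. Since the parameters in Theorem~\ref{T} are unconstrained, that deduction is now immediate.

\begin{corollary}\label{C} Suppose $V\in C^1(\R^3;\R)$ and $\nabla V$ decay exponentially. Every $L>M(Q)E_0(Q)$ is the value of $M(u)E(u)$ for some solution $u$ to \eqref{NLS} that is global and $H^1$-bounded forward in time but does not scatter.
\end{corollary}

\begin{proof} Apply Theorem~\ref{T} with $\alpha=1$. Since $M$ and $E$ are conserved, sending $t\to\infty$ gives $M(u)E(u)=M(Q)E_0(Q)+\frac12|\xi|^2M(Q)^2$. This equals $L$ for a suitable $\xi\neq0$. Finally, $\|u(t)\|_{L^4}\to\|Q\|_{L^4}>0$, whereas $\|e^{it\Delta}u_+\|_{L^4}\to0$ for every $u_+\in H^1$.
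\end{proof}

\smallskip

\emph{Outline of the proof.}

\smallskip

In the frame of the soliton, the error $z$ must solve
\[
(i\partial_t+\Delta-\alpha^2-\V)z+Bz=\V Q_\alpha-N(z).
\]
Here $\V$ is the potential, which now moves away from the origin, $Bz=Q_\alpha^2(2z+\bar z)$, and $N(z)$ is at least quadratic. We work with functions that decay like $e^{-\mu t}$, in the $L^2_tH^1_x$ sense, on $[T,\infty)$. The right-hand side is then small for large $T$, but neither $B$ nor $\V$ is a small operator.

Let $G_V$ be the Duhamel operator that inverts $i\partial_t+\Delta-\alpha^2-\V$ from $t=\infty$, and let $G$ be the same operator with $V=0$. Setting $z=G_Vf$ and using $G_V=G+G\V G_V$, we arrive at
\[
(1+BG)f=\V Q_\alpha-N(G_Vf)-BG\V G_Vf.
\]
This can be solved by contraction because of two facts.
\begin{itemize}
\item[(i)] \emph{The operator $1+BG$ has a bounded right inverse for all but countably many $\mu$.} It commutes with time translations, and its symbol is an analytic compact perturbation of the identity. We simply choose $\mu$ to miss the poles, whose location we never need to know.
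\item[(ii)] \emph{The norm of $BG\V$ tends to zero as $T\to\infty$.} For $t\geq T$, the moving potential is concentrated in a fixed semi-infinite tube far from the origin. The resolvent kernel of the Laplacian is bounded by $|x-y|^{-1}$, which is square integrable along the far end of a tube.
\end{itemize}
Item (i) replaces the modulation, coercivity, and shooting arguments of \cite{BLM}. Item (ii) replaces their estimate for the almost conserved Lyapunov functional, which is the source of the lower bound on $\delta\alpha|\xi|$ in \eqref{BLM-range}. Besides basic functional analysis, the proof quotes one Strichartz estimate for $e^{it\Delta}$ and the analytic Fredholm theorem.

\smallskip

\emph{Related work and followup questions.}

\smallskip

The proof in \cite{BLM} follows the compactness and shooting scheme of C\^ote, Martel, and Merle \cite{CMM}, as does Landoulsi's construction outside a convex obstacle \cite{Landoulsi}. Escaping solitons have also been constructed by Naumkin and Rapha\"el \cite{NR} for mass-subcritical equations with a potential, and by Gustafson, Inui, and Shimizu \cite{GIS} for a repulsive delta potential.

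Contraction arguments with exponential weights are well known for \emph{fast} solitons; see Le Coz, Li, and Tsai \cite{LLT}, and the high-velocity result in \cite{Landoulsi}. There $\mu$ is so large that the linear terms are perturbative. In our setting this would require $|\xi|\gg\alpha$, whereas \eqref{BLM-range} allows $|\xi|/\alpha$ to be arbitrarily small.

The tools behind (i) and (ii) are classical. Passing from resolvent bounds on a line to solvability in time is the Gearhart--Pr\"uss principle \cite{Pruss}. Gesztesy, Jones, Latushkin, and Stanislavova \cite{GJLS} applied it to the linearized NLS, and (i) is close to their work. Choosing a weight that avoids a discrete set is standard for elliptic equations on cylinders \cite{LM}. The Fourier transform in time and the Hilbert--Schmidt bound for the weighted resolvent go back to Kato \cite{Kato}; see \cite{Goldberg} for time-dependent potentials with a time-independent majorant. Treating potentials in relative motion one at a time is the basic idea in the study of charge transfer models \cite{Yajima,RSS}. Our contribution is to combine these tools so that the nonlinear problem needs no further analysis.

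That the sign conditions on $V$ should be unnecessary was anticipated in \cite{BLM}. Our proof also makes no use of the positivity of $Q$, so it applies equally to real-valued excited states. It does rely on exponential decay, and it does not address the question in \cite{BLM} about the inverse-square potential.

\smallskip

\emph{Outline of the paper.}

\begin{itemize}
\item Section~\ref{S:notation} sets up the moving frame and the Duhamel operators.
\item Section~\ref{S:linear} proves (i) (see Proposition~\ref{P:inverse}).
\item Section~\ref{S:interaction} proves (ii) (see Proposition~\ref{P:small}).
\item Section~\ref{S:proof} carries out the contraction and proves Theorem~\ref{T}.
\end{itemize}

\section{Notation and preliminaries}\label{S:notation}

Fix $V,\alpha,\xi,\kappa$ as in Theorem~\ref{T}. Implicit constants may depend on these and on the weight $\mu>0$, but never on the initial time $T$. We abbreviate
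\[
\rho(x)=e^{-\kappa|x|},\qquad H_0=-\Delta+\alpha^2,\qquad Z=W^{1,\frac{18}{7}}(\R^3).
\]
For $T\in[-\infty,\infty)$, let $X_T$ be the Banach space with norm
\[
\|f\|_{X_T}^2=\int_T^\infty e^{2\mu t}\|f(t)\|_{H^1}^2\,dt.
\]

We quote the following two results. The first is the Strichartz estimate for the admissible pair $(6,\frac{18}{7})$ (see \cite[Theorem~2.3.3]{Cazenave}):
\begin{equation}\label{Strichartz}
\|e^{it\Delta}h\|_{L_t^6(\R;Z)}\lesssim\|h\|_{H^1}.
\end{equation}
The second is the analytic Fredholm theorem (see \cite[Theorem~VI.14]{RS}).

\begin{lemma}\label{L:Fredholm} Let $K(\lambda)$ be an analytic family of compact operators on a Hilbert space, defined on a connected open set $D\subset\C$. If $1-K(\lambda)$ is invertible for one $\lambda\in D$, then it is invertible for all $\lambda$ outside a discrete subset of $D$.
\end{lemma}

To pass to the frame of the soliton, set
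\[
[\T_th](x)=e^{i[\alpha^2t+x\cdot\xi-|\xi|^2t]}h(x-2t\xi)\qtq{and}[\V f](t,x)=V(x+2t\xi)f(t,x).
\]
The operators $\T_t^{\pm1}$ are bounded on $H^1$ uniformly in $t$, and $\V$ is bounded on $X_T$. Direct differentiation gives
\begin{equation}\label{Galilei}
(i\partial_t+\Delta-V)\T_tv=\T_t(i\partial_t-H_0-\V)v.
\end{equation}
Since $H_0Q_\alpha=Q_\alpha^3$, the function $u=\T_t(Q_\alpha+z)=W_0+\T_tz$ solves \eqref{NLS} if and only if
\begin{equation}\label{zeq}
(i\partial_t-H_0-\V)z+Bz=\V Q_\alpha-N(z),
\end{equation}
where
\[
Bz=Q_\alpha^2(2z+\bar z)\qtq{and}N(z)=2Q_\alpha|z|^2+Q_\alpha z^2+|z|^2z.
\]
By \eqref{decay} and the product rule,
\begin{equation}\label{product}
\|Q_\alpha^2h\|_{H^1}\lesssim\|\rho h\|_{L^2}+\|\rho\nabla h\|_{L^2}.
\end{equation}

We next define the Duhamel operators
\[
Gf(t)=i\int_0^\infty e^{isH_0}f(t+s)\,ds,\qquad G_Vf(t)=i\int_t^\infty\T_t^{-1}e^{i(s-t)(-\Delta+V)}\T_sf(s)\,ds.
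\]

\begin{lemma}\label{L:Duhamel} The operators $G$ and $G_V$ are bounded on $X_T$, uniformly in $T$. If $T\geq0$ and $f\in X_T$, then $z=G_Vf$ belongs to $C([T,\infty);H^1)$ and satisfies
\begin{equation}\label{Duhamel}
(i\partial_t-H_0-\V)z=f,\qquad z=G(f+\V z).
\end{equation}
Moreover, for all $t\geq T$,
\begin{equation}\label{zbound}
\|z(t)\|_{H^1}+\|z\|_{L^6([t,\infty);Z)}\lesssim e^{-\mu t}\|f\|_{X_T}.
\end{equation}
\end{lemma}

\begin{proof} The group $e^{it(-\Delta+V)}$ preserves the norm $\|(-\Delta+V+1+\|V\|_{L^\infty})^{\frac12}h\|_{L^2}$, which is equivalent to the $H^1$ norm. Hence $z$ is continuous in $H^1$, and
\[
e^{\mu t}\|z(t)\|_{H^1}\lesssim\int_t^\infty e^{-\mu(s-t)}\,e^{\mu s}\|f(s)\|_{H^1}\,ds.
\]
Young's inequality gives the bound on $X_T$, and the same argument applies to $G$. Cauchy--Schwarz gives the first bound in \eqref{zbound}.

The first identity in \eqref{Duhamel} follows from \eqref{Galilei}. It implies $\partial_t[e^{itH_0}z]=-ie^{itH_0}(f+\V z)$, and integrating over $[t,\infty)$ yields the second. Finally, the second identity, Minkowski's inequality, and \eqref{Strichartz} give
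\[
\|z\|_{L^6([t,\infty);Z)}\lesssim\|f+\V z\|_{L^1([t,\infty);H^1)}\lesssim e^{-\mu t}\|f\|_{X_T}.\qedhere
\]
\end{proof}

Lastly, we compute $G$ on the Fourier side. For $f\in X_{-\infty}$ and $\lambda=\tau+i\mu$ with $\tau\in\R$, let
\[
\hat f(\lambda)=\int_\R e^{-i\lambda t}f(t)\,dt,
\]
which is the Fourier transform in time of $e^{\mu t}f$. By Plancherel's theorem, $f\mapsto\hat f$ is a constant multiple of a unitary map from $X_{-\infty}$ onto $L^2_\tau H^1_x$. Put $\tilde Gf=\overline{G\bar f}$. The transform of $f(\cdot+s)$ is $e^{i\lambda s}\hat f$, so integrating in $s$ gives
\begin{equation}\label{symbol}
\widehat{Gf}=-R(\lambda)\hat f,\qquad\widehat{\tilde Gf}=-R(-\lambda)\hat f,\qtq{where}R(\lambda)=(H_0+\lambda)^{-1}.
\end{equation}
The same statements hold with $L^2_x$ in place of $H_x^1$. For any $\lambda\notin\R$, the operator $R(\lambda)$ has the integral kernel
\begin{equation}\label{kernel}
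\frac{e^{-k|x-y|}}{4\pi|x-y|},\qtq{where}k^2=\alpha^2+\lambda,\quad\Re k>0.
\end{equation}

\section{Linearized equation}\label{S:linear}

In this section we invert $1+BG$; the potential plays no role. We begin with a standard property of the free resolvent.

\begin{lemma}\label{L:resolvent} For $\lambda\notin\R$, the operator $\rho R(\lambda)$ is compact on $L^2$. For each $\mu>0$,
\[
\lim_{|\tau|\to\infty}\|\rho R(\tau\pm i\mu)\|_{L^2\to L^2}=0.
\]
\end{lemma}

\begin{proof} By \eqref{kernel}, the operator $\rho R(\lambda)$ is Hilbert--Schmidt. Next, let $R=R(\tau\pm i\mu)$. Since $(r^2+\mu^2)^{-1}=\frac1{2\mu}\int e^{-\mu|s|}e^{isr}\,ds$ for $r\in\R$, we have
\[
(\rho R)(\rho R)^*=\rho\bigl[(H_0+\tau)^2+\mu^2\bigr]^{-1}\rho=\frac1{2\mu}\int_\R e^{is\tau}e^{-\mu|s|}\,\rho e^{isH_0}\rho\,ds.
\]
The operator $\rho e^{isH_0}\rho$ has norm at most $1$. Its kernel
\[
e^{i\alpha^2s}(-4\pi is)^{-\frac32}\rho(x)e^{-i|x-y|^2/4s}\rho(y)
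\]
depends continuously on $s\neq0$ in $L^2(\R^6)$, by dominated convergence. Thus the integrand is Bochner integrable in operator norm, and the Riemann--Lebesgue lemma gives the claim.
\end{proof}

\begin{proposition}\label{P:inverse} For all $\mu>0$ outside a countable set, the following holds. For each $T\geq0$ there is a real-linear operator $S_T:X_T\to X_T$ with
\[
(1+BG)S_Tg=g\qtq{and}\|S_Tg\|_{X_T}\lesssim\|g\|_{X_T}.
\]
\end{proposition}

\begin{proof} As $B$ is only real-linear, we first consider the complex-linear system
\begin{equation}\label{system}
\begin{aligned}
f_1+Q_\alpha^2(2Gf_1+\tilde Gf_2)&=g_1,\\
f_2+Q_\alpha^2(Gf_1+2\tilde Gf_2)&=g_2
\end{aligned}
\end{equation}
in $X_{-\infty}\times X_{-\infty}$. By \eqref{symbol}, it is equivalent to
\[
(1-K(\lambda))\begin{bmatrix}\hat f_1\\ \hat f_2\end{bmatrix}=\begin{bmatrix}\hat g_1\\ \hat g_2\end{bmatrix}\qtq{on}\Im\lambda=\mu,\qtq{where}K(\lambda)=Q_\alpha^2\begin{bmatrix}2R(\lambda)&R(-\lambda)\\ R(\lambda)&2R(-\lambda)\end{bmatrix}.
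\]
The family $K(\lambda)$ acts on $H^1\times H^1$, is analytic in $\{\Im\lambda>0\}$, and does not depend on $\mu$. By \eqref{product},
\[
\|Q_\alpha^2R(\pm\lambda)h\|_{H^1}\lesssim\|\rho R(\pm\lambda)h\|_{L^2}+\|\rho R(\pm\lambda)\nabla h\|_{L^2}.
\]
Lemma~\ref{L:resolvent} therefore shows that $K(\lambda)$ is compact, and that $\|K(\lambda)\|\to0$ as $\lambda\to\infty$ along any horizontal line. In particular $1-K(\lambda)$ is invertible for some $\lambda$. By Lemma~\ref{L:Fredholm}, it is invertible outside a countable set of points.

Let $\mu>0$ be different from the imaginary parts of all these points. On the line $\Im\lambda=\mu$, the inverse $(1-K(\lambda))^{-1}$ is norm-continuous and tends to the identity at infinity, so it is bounded. By Plancherel's theorem, \eqref{system} has a unique solution for all data, and the solution operator is bounded.

Now let $g\in X_T$, extend it by zero to $t<T$, and solve \eqref{system} with $(g_1,g_2)=(g,\bar g)$. Conjugating the equations shows that $(\bar f_2,\bar f_1)$ is also a solution, so $f_2=\bar f_1$ by uniqueness. The first equation then reads $(1+BG)f_1=g$. Since $Gf_1(t)$ depends only on the values of $f_1$ on $[t,\infty)$, we may take $S_Tg=f_1|_{[T,\infty)}$.
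\end{proof}

\section{Soliton-potential interaction}\label{S:interaction}

We now show that both terms coupling the soliton to the potential are small at large times. This is where we use $\xi\neq0$.

\begin{proposition}\label{P:small} Let $0<\mu<2\kappa|\xi|$. As $T\to\infty$,
\[
\|\V Q_\alpha\|_{X_T}\to0\qtq{and}\|BG\V\|_{X_T\to X_T}\to0.
\]
\end{proposition}

\begin{proof} Choose $\kappa'<\kappa$ with $\mu<2\kappa'|\xi|$. For $t\geq0$, \eqref{decay} and the triangle inequality give
\[
\|[\V Q_\alpha](t)\|_{H^1}\lesssim\|\rho(\cdot+2t\xi)\rho\|_{L^2}\leq e^{-2\kappa'|\xi|t}\|e^{-(\kappa-\kappa')|x|}\|_{L^2}.
\]
This proves the first claim.

For the second, we dominate the moving potential by the time-independent function
\[
w_T(y)=\sup_{t\geq T}\rho(y+2t\xi).
\]
Let $f\in X_T$, and let $F$ be any of the functions $\V f$ or $\partial_{x_j}(\V f)$, extended by zero to $t<T$. By \eqref{decay}, we have $|F|\lesssim w_T(|f|+|\nabla f|)$. Thus
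\[
F=w_Th\qtq{with}\|e^{\mu t}h\|_{L^2_{t,x}}\lesssim\|f\|_{X_T}.
\]
Because $w_T$ does not depend on $t$, \eqref{symbol} gives $\widehat{\rho GF}=-\rho R(\lambda)w_T\hat h$. Using \eqref{product}, the fact that $G$ commutes with $\nabla$, and Plancherel's theorem, we obtain
\[
\|BG\V f\|_{X_T}\lesssim\sup_{\Im\lambda=\mu}\|\rho R(\lambda)w_T\|_{L^2\to L^2}\,\|f\|_{X_T}.
\]
We bound the operator norm by the Hilbert--Schmidt norm. By \eqref{kernel}, uniformly in $\lambda$,
\[
\|\rho R(\lambda)w_T\|_{L^2\to L^2}^2\lesssim\iint\frac{\rho(x)^2w_T(y)^2}{|x-y|^2}\,dx\,dy\lesssim\int_{\R^3}\frac{w_T(y)^2}{1+|y|^2}\,dy.
\]
Write $y=(y_1,y')\in\R\times\R^2$ in coordinates whose first axis is parallel to $\xi$. Then $w_T(y)\leq e^{-\kappa|y'|}$, so the last integrand is bounded by the integrable function $e^{-2\kappa|y'|}(1+y_1^2)^{-1}$. Also, $w_T(y)\leq e^{\kappa|y|-2\kappa|\xi|T}\to0$ for each $y$. The second claim follows by dominated convergence.
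\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T}] Fix $\mu\in(\nu,2\kappa|\xi|)$ outside the countable set of Proposition~\ref{P:inverse}. For $T\geq0$, define $\Phi$ on the closed unit ball of $X_T$ by
\[
\Phi(f)=S_T\bigl[\V Q_\alpha-N(G_Vf)-BG\V G_Vf\bigr].
\]

We first estimate the nonlinear term. Since $Z\hookrightarrow L^{18}$ and $\frac1{18}+\frac1{18}+\frac7{18}=\frac12$, H\"older's inequality and the product rule give
\begin{equation}\label{trilinear}
\|h_1h_2h_3\|_{L^2(I;H^1)}\lesssim\prod_{j=1}^3\|h_j\|_{L^6(I;Z)}
\end{equation}
on any interval $I$. Let $f,f'$ lie in the unit ball of $X_T$, and set $z=G_Vf$ and $z'=G_Vf'$. Up to complex conjugation of the factors, $N(z)-N(z')$ is a finite sum of products $h_1h_2h_3$ with
\[
h_1=z-z',\qquad h_2\in\{z,z'\},\qquad h_3\in\{Q_\alpha,z,z'\}.
\]
As $Q_\alpha\in Z$, the estimates \eqref{trilinear} and \eqref{zbound} yield
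\[
\|N(z)-N(z')\|_{L^2([t,t+1];H^1)}\lesssim e^{-2\mu t}\|f-f'\|_{X_T}\qtq{for}t\geq T.
\]
Multiplying by $e^{\mu t}$ and summing over $t=T,T+1,\dots$, we find
\[
\|N(z)-N(z')\|_{X_T}\lesssim e^{-\mu T}\|f-f'\|_{X_T}.
\]

Combining this with Lemma~\ref{L:Duhamel} and Proposition~\ref{P:inverse} gives
\begin{align*}
\|\Phi(0)\|_{X_T}&\lesssim\|\V Q_\alpha\|_{X_T},\\
\|\Phi(f)-\Phi(f')\|_{X_T}&\lesssim\bigl(e^{-\mu T}+\|BG\V\|_{X_T\to X_T}\bigr)\|f-f'\|_{X_T}.
\end{align*}
By Proposition~\ref{P:small}, we can choose $T=T_0>0$ so large that $\|\Phi(0)\|_{X_T}\leq\frac12$ and $\Phi$ has Lipschitz constant at most $\frac12$. Then $\Phi$ is a contraction of the unit ball, and so it has a fixed point $f$.

Let $z=G_Vf$. Applying $1+BG$ to the identity $f=\Phi(f)$ gives
\[
f+BG(f+\V z)=\V Q_\alpha-N(z).
\]
By \eqref{Duhamel}, the left-hand side equals $(i\partial_t-H_0-\V)z+Bz$, so $z$ solves \eqref{zeq}. Therefore $u=W_0+\T_tz\in C([T_0,\infty);H^1)$ solves \eqref{NLS}. By \eqref{zbound},
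\[
\|u(t)-W_0(t)\|_{H^1}\lesssim\|z(t)\|_{H^1}\lesssim e^{-\mu t}\leq e^{-\nu t}\qtq{for}t\geq T_0.\qedhere
\]
\end{proof}

\end{document}
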